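\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\m}{\mathcal}
\newcommand{\bl}{\boldsymbol}
\newcommand{\Al}{\mathbb A^{(\lambda)}(\mathbb D^n)}
\newcommand{\Am}{\mathbb A^{(\mu)}(\mathbb D^n)}

\begin{document}
\title[Minimal reducing sub-modules]{Minimal reducing sub-modules of tensor powers\\ and of the Bergman module under the action\\ of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator $T$ on a Hilbert space $\m H$ makes $\m H^{\otimes n}$ a Hilbert module over the symmetric polynomials. For every irreducible $T$, we prove that the only operators commuting with the module action and its adjoint are the linear combinations of permutations. Hence the non-zero sub-modules $\PP_{\bl p}^{ii}\m H^{\otimes n}$ are minimal, and those belonging to distinct partitions are inequivalent. This answers three questions of Biswas, Ghosh, Misra and Shyam Roy for all the weighted Bergman modules $\Al$, $\lambda>0$, and for general product kernels. The proof rests on a theorem about an arbitrary operator: the ultraweakly closed Lie algebra generated by the powers of $T$ and of $T^*$ contains every commutator in the von Neumann algebra of $T$. We also determine exactly which finite groups of linear automorphisms of $\D^n$, and which weights, give the analogous conclusion for $\Al$, both for unitary equivalence and for similarity.
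\end{abstract}
\maketitle

\section{Introduction}

For $\lambda>0$, let $\Al$ be the Hilbert space of holomorphic functions on the polydisc with reproducing kernel $K^{(\lambda)}(\bl z,\bl w)=\prod_{i}(1-z_i\bar w_i)^{-\lambda}$. A finite group $G$ of linear automorphisms of $\D^n$ acts on it by the unitaries $R_gf=f\circ g^{-1}$. These commute with multiplication by the ring $\C[\bl z]^G$ of invariant polynomials. For each $\varrho\in\widehat G$ fix a unitary matrix realization $\pi_\varrho$, and put
\[
\PP_\varrho^{ij}=\frac{\deg\varrho}{|G|}\sum_{g\in G}\pi_\varrho^{ji}(g^{-1})R_g,\qquad \PP_\varrho=\sum_i\PP_\varrho^{ii}.
\]
The $\PP_\varrho^{ij}$ are matrix units for the algebra $\operatorname{span}\{R_g\}$. Thus $\Al$ is the orthogonal sum of the reducing sub-modules $\PP_\varrho^{ii}\Al$, and $\PP_\varrho^{ij}$ is a unitary module map from $\PP_\varrho^{jj}\Al$ onto $\PP_\varrho^{ii}\Al$. When $G$ is the symmetric group $\Sn$, we index $\widehat G$ by the partitions $\bl p$ of $n$. In this case Biswas, Ghosh, Misra and Shyam Roy \cite{BGMS} raised the following questions.
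\begin{enumerate}
\item Do distinct partitions give inequivalent modules $\PP_{\bl p}\Al$?
\item Which of the modules $\PP_{\bl p}^{ii}\Al$ are equivalent?
\item Is every $\PP_{\bl p}^{ii}\Al$ minimal?
\end{enumerate}
They also pointed out that these questions make sense for any $\Sn$-invariant kernel.

It is convenient to combine the three questions into one. The \emph{$*$-commutant} of a Hilbert module is the von Neumann algebra of all operators that commute with the module action and with its adjoint. Its projections correspond to the reducing sub-modules, and its partial isometries to the unitary equivalences between them. Suppose that
\begin{equation}\label{SW}
\text{the $*$-commutant is }\operatorname{span}\{R_g:g\in G\}.
\end{equation}
Then every non-zero $\PP_\varrho^{ii}$ has minimal range. Moreover, no non-zero reducing sub-module of the range of $\PP_\varrho$ is equivalent to one of the range of $\PP_{\varrho'}$ for $\varrho'\ne\varrho$. So \eqref{SW} answers (1)--(3).

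The main theorems of \cite{BGMS} give inequivalence when the two representations have different degrees, and for the trivial and sign representations. The first of these results was extended to pseudoreflection groups in \cite{BDGS}. Huang and Zheng \cite{HZ} computed the dimension of the $*$-commutant for a proper holomorphic map on an unweighted Bergman space. Their theorem yields \eqref{SW} for $\lambda=2$ and pseudoreflection groups. The closest work known to us is that of Biswas, Ghosh, Narayanan and Shyam Roy \cite{BGNS}. For $\lambda\ge1$, they show that the modules belonging to distinct partitions are inequivalent, and indeed not similar. They also prove inequivalence for the dihedral groups and, under an additional hypothesis, for the groups $G(m,p,n)$. We claim no novelty for the cases covered by these papers. In the range $\lambda\geq1$ the norm is given by a measure, which is no longer so for $\lambda<1$.

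We show that for $\Sn$ neither a measure nor any function theory is needed. The space $\Al$ is the $n$-th tensor power of $\mathbb A^{(\lambda)}(\D)$. We prove that \eqref{SW} holds for the $n$-th tensor power of \emph{every irreducible operator}, see Theorem \ref{tensor} and Corollary \ref{class}. Irreducibility is also necessary. In infinite dimensions, the minimal sub-module determines both the partition and the operator up to unitary equivalence. This settles (1)--(3) for all $\lambda>0$ and for general product kernels $\prod_ik(z_i,w_i)$, see Corollary \ref{kernel}. On $\Al$, multiplication by $z_1+\cdots+z_n$ alone already has the $*$-commutant \eqref{SW}, see Proposition \ref{single}. For arbitrary $\Sn$-invariant kernels, on the other hand, the criterion of \cite{BGMS} in terms of degrees cannot be improved, see Remark \ref{counter}.

The route to these results is Schur--Weyl duality. An algebraic precedent is Wallach's theorem \cite{W} that the symmetric polynomials in the $z_i$, together with those in the $\partial/\partial z_i$, generate all $\Sn$-invariant polynomial differential operators. What makes the duality available for a bounded operator is Theorem \ref{lie}, which holds with no hypothesis on the operator.

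In the last section we return to $\Al$ and allow any finite group $G$ of linear automorphisms. We show that \eqref{SW} fails exactly when $\lambda=1$ and $G$ contains a diagonal reflection. We also show that $(\lambda,\varrho)$ is a complete invariant for similarity, and even for quasi-similarity, exactly when $G$ contains no diagonal reflection. See Theorem \ref{groups}.

\section{The Lie algebra generated by the powers of an operator}

In this section \emph{closed} means ultraweakly closed. For sets of operators, $\m X\m Y$ and $[\m X,\m Y]$ denote the linear spans of products and of commutators. Fix a bounded operator $T$ on a Hilbert space. Let $\m M=W^*(T)$ be the unital von Neumann algebra that it generates, let $Z(\m M)$ be the centre of $\m M$, and let $\m A=\C[T]$. Let $\m L$ be the smallest closed complex Lie algebra containing $\m A\cup\m A^*$. Then $\m L=\m L^*\subseteq\m M$. The main result of the section is the following.

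\begin{thm}\label{lie}
For every bounded operator $T$, we have $[\m M,\m M]\subseteq\m L$. If $\m M$ is a factor or is properly infinite, then $\m L=\m M$.
\end{thm}

We shall show that $\m L$ contains all the off-diagonal corners of $\m M$ relative to the spectral projections of $[T,T^*]$. The first lemma is the two-variable case of the description of supersymmetric polynomials by power sums (cf. \cite{St}).

\begin{lem}\label{super}
If $\m V$ is a linear space of operators with $[\m A,\m V]\subseteq\m V$, then $\m A[T,\m V]\m A\subseteq\m V$.
\end{lem}
\begin{proof}
Let $x$ and $y$ be left and right multiplication by $T$. The polynomials in $x,y$ that preserve $\m V$ form an algebra $\m E$ containing every $x^k-y^k$. We show by induction on $k$ that $(x-y)F\in\m E$ for all forms $F$ of degree $k$. This is clear for $k=0$. If it holds for $k-1$, then it holds for the forms of degree $k$ that are divisible by $x-y$. It also holds for $\sum_{i=0}^kx^iy^{k-i}$, which is not divisible by $x-y$. Together these span the forms of degree $k$.
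\end{proof}

Put $C=[T,T^*]$ and $\m D=W^*(C)$. Let $\m J\subseteq\m L$ be the closure of $[C,\m L]$. Lemma \ref{super} and passage to adjoints give
\begin{equation}\label{aC}
aC,\ Ca\in\m L\qquad(a\in\m A\cup\m A^*).
\end{equation}
Hence $[a,C^2]=[aC+Ca,C]\in\m L$ for these $a$. By the Jacobi identity, the $X\in\m L$ with $[X,C^2]\in\m L$ form a closed Lie algebra. Therefore
\begin{equation}\label{C2}
[C^2,\m L]\subseteq\m L.
\end{equation}

\begin{lem}\label{corner}
The space $\m J$ is a $\m D$-bimodule. If $W\in\m M$ and $[C,W]\in\m L$, then $PW(1-P)\in\m J$ for every projection $P\in\m D$.
\end{lem}
\begin{proof}
Write $\Phi W=[C,W]$. We first show that
\begin{equation}\label{erg}
\Phi W\in\m L\ \Longrightarrow\ \Phi W\in\m J.
\end{equation}
For $r>0$, define an entire function $g_r$ by $1-\zeta g_r(\zeta)=\frac1r\int_0^re^{it\zeta}\,dt$. Then
\[
\Phi-\Phi g_r(\Phi)\Phi=\frac{e^{ir\Phi}-1}{ir}.
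\]
The right side has norm at most $2/r$, because $e^{ir\Phi}$ is conjugation by a unitary. If $\Phi W\in\m L$, then $g_r(\Phi)\Phi W\in\m L$. Letting $r\to\infty$ proves \eqref{erg}.

Let $X\in\m L$. By \eqref{C2}, $\Phi(CX+XC)=[C^2,X]\in\m L$. So \eqref{erg} shows that $C(\Phi X)+(\Phi X)C\in\m J$. Also $C(\Phi X)-(\Phi X)C\in\m J$. Thus $C\m J+\m JC\subseteq\m J$, and $\m J$ is a $\m D$-bimodule since it is closed.

Finally, suppose that $\Phi W\in\m L$. Then $[C^k,W]=\sum_{i=0}^{k-1}C^i(\Phi W)C^{k-1-i}\in\m J$ for all $k$, so $[\m D,W]\subseteq\m J$. Hence $PW(1-P)=P[P,W]\in\m J$.
\end{proof}

Fix a projection $P\in\m D$, and put $Q=1-P$ and $\m V=\m L\cap P\m MQ$. By Lemma \ref{corner}, $\m V=P\m LQ\subseteq\m J$, and $\m V$ is a $\m D$-bimodule. It is closed under the Jordan triple product:
\begin{equation}\label{triple}
\{X,Y,Z\}:=XY^*Z+ZY^*X=[[X,Y^*],Z]\in\m V\qquad(X,Y,Z\in\m V).
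\end{equation}
Consider the von Neumann algebras
\[
\m B_1=\{b\in P\m MP:b\m V+b^*\m V\subseteq\m V\},\qquad
\m B_2=\{b\in Q\m MQ:\m Vb+\m Vb^*\subseteq\m V\},
\]
whose units are $P$ and $Q$. Interchanging $P$ and $Q$ replaces $\m V$ by $\m V^*$ and interchanges $\m B_1$ and $\m B_2$.

\begin{lem}\label{mult}
We have $P\m AP\subseteq\m B_1$, $Q\m AQ\subseteq\m B_2$ and $PCP\in\m B_1$.
\end{lem}
\begin{proof}
Let $X\in\m V$ and $a\in\m A\cup\m A^*$. Since $XC\in\m V$, \eqref{aC} gives
\[
[C,aX]=[Ca,X]-[a,XC]\in\m L.
\]
By Lemma \ref{corner}, $PaPX=P(aX)Q\in\m V$. This proves the first inclusion, and the second follows by symmetry. The last assertion holds because $\m V$ is a $\m D$-bimodule.
\end{proof}

We shall use twice the following standard observation.
\begin{equation}\label{der}
\text{If $[W,\m B]\subseteq\m B$ for a closed $*$-algebra $\m B$, then $W$ commutes with $Z(\m B)$.}
\end{equation}
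Indeed, let $e$ be a central projection of $\m B$. The element $u=[W,e]$ of $\m B$ satisfies $u=ue+eu=2eu$. Multiplying by $e$ gives $eu=0$, so $u=0$.

\begin{prop}\label{full}
For every projection $P\in\m D$, we have $\m V=P\m MQ$.
\end{prop}
\begin{proof}
The four corners of $T$ lie in $\m B_1$, $\m V$, $\m V^*$ and $\m B_2$, and $\m B_1\m V\m B_2\subseteq\m V$. Consequently $P\m MP$ is generated by $\m B_1$ and $\m V\m V^*$, and $P\m MQ$ is the closed span of the spaces $(\m V\m V^*)^k\m V$, $k\ge0$.

\emph{Step 1: the non-abelian parts of $\m B_1$ and $\m B_2$.} For $b\in\m B_1$ and $X,Y,Z\in\m V$,
\[
[b,XY^*]Z=\{bX,Y,Z\}-\{X,b^*Y,Z\}\in\m V.
\]
The adjoint of $[b,XY^*]$ has the same form, so
\begin{equation}\label{norm}
[\m B_1,\m V\m V^*]\subseteq\m B_1.
\end{equation}
By \eqref{der}, $Z(\m B_1)\subseteq Z(P\m MP)=Z(\m M)P$. The closed ideal of $\m B_1$ generated by its commutators is therefore $c_1\m B_1$ for some projection $c_1\in Z(\m M)$. The complementary ideal is abelian, so
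\[
(1-c_1)\m B_1\subseteq Z(\m B_1)\subseteq Z(\m M)P.
\]
For $b,b'\in\m B_1$ and $X,Y\in\m V$, \eqref{norm} gives
\[
[b,b']XY^*=[b,(b'X)Y^*]-b'[b,XY^*]\in\m B_1.
\]
As $\m B_1\m V\subseteq\m V$, it follows that $c_1\m V\m V^*\subseteq\m B_1$. Since also $c_1P\in\m B_1$, we obtain $c_1P\m MQ\subseteq\m V$.

By symmetry, there is a projection $c_2\in Z(\m M)$ with $c_2P\m MQ\subseteq\m V$ and $(1-c_2)\m B_2\subseteq Z(\m M)Q$. Put $c=(1-c_1)(1-c_2)$. Then $(1-c)P\m MQ\subseteq\m V$, and in particular $c\m V\subseteq\m V$.

\emph{Step 2: the remaining part.} Let
\[
\m Z=\{\zeta\in cZ(\m M):\zeta\m V+\zeta^*\m V\subseteq\m V\}.
\]
This is a closed $*$-algebra with unit $c$. By Step 1, $c\m B_1\subseteq\m ZP$ and $c\m B_2\subseteq\m ZQ$. Hence Lemma \ref{mult} allows us to write
\[
cT=\zeta_1P+\zeta_2Q+B+E^*,
\]
where $\zeta_1,\zeta_2\in\m Z$, and $B=cPTQ$ and $E=cPT^*Q$ belong to $\m V$. The same lemma shows that the operators
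\[
cPT^2P=\zeta_1^2P+BE^*\qquad\text{and}\qquad cPCP=BB^*-EE^*
\]
belong to $\m ZP$. Thus, for any $X,X',X''\in\{B,E\}$,
\begin{equation}\label{pairs}
X'X''^*\in\m ZP+\C XX^*.
\end{equation}
The space $cP\m MQ$ is the closed span of the products $\zeta X_1X_2^*\cdots X_{2k-1}X_{2k}^*X$ with $\zeta\in\m Z$ and $X_i,X\in\{B,E\}$. By \eqref{pairs}, each such product is a $\m Z$-linear combination of the operators $(XX^*)^jX$. These lie in $\m V$ by induction, since
\[
2(XX^*)^{j+1}X=\{X,X,(XX^*)^jX\}.
\]
So $cP\m MQ\subseteq\m V$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Following a device of Herstein \cite{He}, put
\[
\m U=\{u\in\m M:[u,\m M]\subseteq\m L\}.
\]
The identity $[uv,W]=[u,vW]+[v,Wu]$ shows that $\m U$ is a unital von Neumann subalgebra of $\m M$. The Jacobi identity gives $[\m L,\m U]\subseteq\m U$. By Proposition \ref{full}, $\m U$ contains every projection of $\m D$. Hence $C\in\m U$.

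The closure of $[T,\m U]\,\m U$ is a two-sided ideal of $\m U$, because $v[T,u]=[T,vu]-[T,v]u$. It therefore equals $e\,\m U$ for a central projection $e$ of $\m U$. By \eqref{der}, $e$ commutes with $T$, so $e\in Z(\m M)$. By Lemma \ref{super}, $T[T,\m U]\subseteq\m U$. Hence $Te\in\m U$, and so $e\m M\subseteq\m U$.

On the other hand, $[T,C]\in e\,\m U$. Thus $(1-e)T$ commutes with its self-commutator $(1-e)C$. The Kleinecke--Shirokov theorem \cite{Kl} says that a commutator $[X,Y]$ which commutes with $X$ is quasinilpotent. So the self-adjoint operator $(1-e)C$ is zero, and $(1-e)T$ is normal. It follows that $(1-e)\m M\subseteq Z(\m M)\subseteq\m U$. We conclude that $\m U=\m M$, which is the first assertion.

Now let $\omega$ be an ultraweakly continuous functional on $\m M$ that vanishes on $\m L$. Then $\omega$ is tracial, so it is a linear combination of normal tracial states, and $\omega(1)=0$. A properly infinite algebra has no such state, and a factor has at most one. In both cases $\omega=0$, and therefore $\m L=\m M$.
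\end{proof}

\section{Minimality and inequivalence}

Let $T$ be an operator on a Hilbert space $\m H\neq0$. For $X\in B(\m H)$, let $X_i$ denote $X$ acting in the $i$-th factor of $\m H^{\otimes n}$. We regard $\m H^{\otimes n}$ as a module over $\C[\bl z]^{\Sn}$ through $f\mapsto f(T_1,\ldots,T_n)$. Let $\m N(T)$ be the von Neumann algebra generated by this action, so that the $*$-commutant is $\m N(T)'$. The unitaries $R_\sigma$ now permute the factors, and $\PP_{\bl p}^{ij}$ and $\PP_{\bl p}$ are defined as before. For a von Neumann algebra $\m M$ on $\m H$, write $\operatorname{Sym}^n\m M$ for the algebra of those operators in $\m M\bar\otimes\cdots\bar\otimes\m M$ that commute with every $R_\sigma$.

\begin{thm}\label{tensor}
If $W^*(T)$ is a factor or is properly infinite, then $\m N(T)=\operatorname{Sym}^nW^*(T)$. In particular, if $T$ is irreducible, then
\[
\m N(T)'=\operatorname{span}\{R_\sigma:\sigma\in\Sn\}.
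\]
\end{thm}

Put $\Gamma(X)=X_1+\cdots+X_n$. The following lemma is the usual argument for Schur--Weyl duality.

\begin{lem}\label{schur}
Let $\m N$ be a von Neumann algebra on $\m H^{\otimes n}$. Then $\{X:\Gamma(X)\in\m N\}$ is a self-adjoint, ultraweakly closed Lie algebra. If it contains a unital von Neumann algebra $\m M$, then $\operatorname{Sym}^n\m M\subseteq\m N$.
\end{lem}
\begin{proof}
The map $\Gamma$ is ultraweakly continuous and preserves commutators and adjoints. This gives the first assertion. Since $(e^X)^{\otimes n}=e^{\Gamma(X)}$, we have $Y^{\otimes n}\in\m N$ for all $Y\in\m M$ near $1$. The map $Y\mapsto Y^{\otimes n}$ is polynomial, so this holds for all $Y\in\m M$. By polarization, $\m N$ contains the average over $\Sn$ of every elementary tensor with factors in $\m M$. These averages span an ultraweakly dense subspace of $\operatorname{Sym}^n\m M$, because averaging is ultraweakly continuous.
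\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Clearly $\m N(T)\subseteq\operatorname{Sym}^nW^*(T)$. The operator $\Gamma(T^k)$ is the action of the power sum $z_1^k+\cdots+z_n^k$, so it lies in $\m N(T)$. Theorem \ref{lie} and Lemma \ref{schur} now give the reverse inclusion. If $T$ is irreducible, then $W^*(T)=B(\m H)$ and $\m N(T)=\{R_\sigma\}'$. The double commutant theorem completes the proof.
\end{proof}

\begin{cor}\label{class}
Let $T$ and $\widetilde T$ be irreducible operators on infinite dimensional Hilbert spaces $\m H$ and $\widetilde{\m H}$, and let $\bl p$ and $\bl q$ be partitions of $n$. Then every $\PP_{\bl p}^{ii}\m H^{\otimes n}$ is a minimal reducing sub-module, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\PP_{\bl p}^{ii}\m H^{\otimes n}$ and $\PP_{\bl q}^{jj}\widetilde{\m H}^{\otimes n}$ are unitarily equivalent.
\item[(b)] $\PP_{\bl p}\m H^{\otimes n}$ and $\PP_{\bl q}\widetilde{\m H}^{\otimes n}$ are unitarily equivalent.
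\item[(c)] $\bl p=\bl q$, and $T$ is unitarily equivalent to $\widetilde T$.
\end{enumerate}
\end{cor}
\begin{proof}
The $R_\sigma$ are linearly independent, so no $\PP_{\bl p}^{ii}$ is zero. Minimality, and the case in which $T$ is equivalent to $\widetilde T$, follow from \eqref{SW}.

Suppose that $T$ and $\widetilde T$ are inequivalent. Then $W^*(T\oplus\widetilde T)=B(\m H)\oplus B(\widetilde{\m H})$ is properly infinite, so $\Gamma(1\oplus0)\in\m N(T\oplus\widetilde T)$. This operator equals $n$ on $\m H^{\otimes n}$ and $0$ on $\widetilde{\m H}^{\otimes n}$. A unitary as in (a) or (b), extended by zero to $(\m H\oplus\widetilde{\m H})^{\otimes n}$, would commute with it. This is impossible.
\end{proof}

Irreducibility cannot be dispensed with. If a non-trivial projection $P$ reduces $T$, then $P^{\otimes n}$ reduces the module of symmetric tensors non-trivially.

\begin{cor}\label{kernel}
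Let $\m H_k$ be a Hilbert space of holomorphic functions on a domain $\Omega\subseteq\C$, with reproducing kernel $k$. Assume that the polynomials form a dense subspace of $\m H_k$ and that $M_z$ is bounded. Then \eqref{SW} holds, with $G=\Sn$, for the Hilbert module on $\Omega^n$ with kernel $\prod_ik(z_i,w_i)$. In particular, it holds for $\Al$ for all $n$ and all $\lambda>0$.
\end{cor}
\begin{proof}
The module is $\m H_k^{\otimes n}$ with $T=M_z$, so it suffices to recall why $M_z$ is irreducible. Density of the polynomials gives $\ker(M_z-w)^*=\C k_w$, where $k_w=k(\cdot,w)\ne0$. A reducing projection $P$ therefore satisfies $Pk_w\in\{0,k_w\}$ for each $w$. Since $\Omega$ is connected, the same alternative holds for all $w$. So $P$ is $0$ or $1$.
\end{proof}

\begin{rem}\label{counter}
The corollary does not extend to all $\Sn$-invariant kernels. By Chevalley's theorem \cite{Ch}, $\C[\bl z]=\C[\bl z]^{\Sn}\otimes E$, where $E$ is an $\Sn$-invariant space of polynomials carrying the regular representation. Give $E$ an invariant inner product, with orthonormal basis $\{h_j\}$. Let $\m H_0$ be the space of symmetric functions in $\mathbb A^{(2)}(\D^n)$, with kernel $K_0$.

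The multiplication map $f\otimes h\mapsto fh$ is injective on $\m H_0\otimes E$, since $\det(R_\sigma h_j)\not\equiv0$. It identifies $\m H_0\otimes E$ with the space $\m H$ on $\D^n$ that has the invariant kernel
\[
K_0(\bl z,\bl w)\sum_jh_j(\bl z)\overline{h_j(\bl w)}.
\]
The polynomials are dense in $\m H$. Each $M_{z_i}$ is bounded, since it is given by a matrix of symmetric polynomials. However, $\PP_{\bl p}^{ii}\m H=\m H_0\otimes\PP_{\bl p}^{ii}E$ is the direct sum of $\deg\bl p$ copies of $\m H_0$. So these modules are equivalent whenever the degrees agree, and they fail to be minimal whenever the degree exceeds $1$.
\end{rem}

\subsection{A single symmetric polynomial}
For the Bergman modules, the first elementary symmetric polynomial is enough. For $n=2$, reducing subspaces of operators of this kind were studied by Dan and Huang \cite{DH} and by Guo and Wang \cite{GW}. From now on $S$ denotes multiplication by $z$ on $\mathbb A^{(\lambda)}(\D)$. In the basis of normalized monomials,
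\[
Se_k=w_ke_{k+1},\qquad w_k^2=\frac{k+1}{k+\lambda}\qquad(k\geq0).
\]

\begin{prop}\label{single}
For all $n$ and all $\lambda>0$, the operators on $\Al$ that commute with $M_{z_1+\cdots+z_n}$ and its adjoint are exactly the linear combinations of the $R_\sigma$, $\sigma\in\Sn$.
\end{prop}
\begin{proof}
We have $M_{z_1+\cdots+z_n}=\Gamma(S)$. By Lemma \ref{schur}, it suffices to show that the ultraweakly closed Lie algebra $\m L_0$ generated by $S$ and $S^*$ contains every operator.

The operator $D=[S^*,S]$ is diagonal. The map $Y\mapsto[Y,D]$ multiplies the $k$-th weight of a weighted shift $Y$ by $\gamma_k$, where
\[
\gamma_0=\frac{2}{\lambda(\lambda+1)},\qquad
\gamma_k=\frac{2(\lambda-1)}{(k+\lambda-1)(k+\lambda)(k+\lambda+1)}\quad(k\ge1).
\]
Here $\sup_{k\ge1}|\gamma_k|=\gamma_0|\lambda-1|/(\lambda+2)<\gamma_0$. So the iterates of $Y\mapsto[Y,D]/\gamma_0$, applied to $S$, converge in norm to $w_0E_{10}$, where the $E_{kl}$ are the matrix units of the basis. Since $[S,E_{k0}]=w_kE_{k+1,0}$, the algebra $\m L_0$ contains $E_{k0}$ and $E_{0k}$ for all $k\ge1$. These generate the finite matrices of trace zero, which are ultraweakly dense.
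\end{proof}

\section{Finite groups and similarity}

Let $G$ be a finite group of linear automorphisms of $\D^n$, that is, of unitary monomial matrices. All modules in this section are over $\C[\bl z]^G$, and all module maps are bounded. A \emph{diagonal reflection} is a diagonal matrix with exactly one diagonal entry different from $1$. The group $\Sn$ contains none. A module is \emph{strongly irreducible} if its only idempotent module maps are $0$ and $1$.

\begin{thm}\label{groups}
Let $\lambda,\mu>0$ and $\varrho,\varrho'\in\widehat G$.
\begin{enumerate}
\item[(a)] Statement \eqref{SW} holds for $\Al$ if and only if $\lambda\ne1$ or $G$ contains no diagonal reflection.
\item[(b)] Suppose that $G$ contains no diagonal reflection. Then each $\PP_\varrho^{ii}\Al$ is strongly irreducible. If there are module maps with dense range in both directions between $\PP_\varrho^{ii}\Al$ and $\PP_{\varrho'}^{jj}\Am$, or between $\PP_\varrho\Al$ and $\PP_{\varrho'}\Am$, then $\lambda=\mu$ and $\varrho=\varrho'$.
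\item[(c)] Suppose that $G$ contains a diagonal reflection. Then there is a non-trivial one dimensional representation $\chi$ such that $\PP_\chi\Al$ and $\PP_{\rm triv}\Al$ are similar for every $\lambda$, and unitarily equivalent for $\lambda=1$.
\end{enumerate}
\end{thm}

The representation \eqref{rep} below is a form of the method of local inverses used in \cite{HZ}. The point of the lemma is to rule out poles.

\begin{lem}\label{poles}
Let $X:\Al\to\Am$ be a module map. There are unique meromorphic functions $\phi_g$ on $\D^n$ such that
\begin{equation}\label{rep}
Xf=\sum_{g\in G}\phi_g\,R_gf,\qquad f\in\Al.
\end{equation}
If $\mu<\lambda$, then $X=0$. If $\mu=\lambda$ and $G$ contains no diagonal reflection, then every $\phi_g$ is holomorphic.
\end{lem}
\begin{proof}
The extension $\C(\bl z)/\C(\bl z)^G$ is Galois with group $G$. It has a basis of polynomials $h_j$, and $\det(R_gh_j)\not\equiv0$. So \eqref{rep} for $f=h_j$ determines the $\phi_g$. Every polynomial $f$ satisfies $qf=\sum q_jh_j$ with invariant polynomials $q\neq0$ and $q_j$. Hence \eqref{rep} holds for polynomials, and by density it holds for all $f$. If $\bl w$ has trivial stabilizer, choose polynomials $u_j$ such that the matrix $(R_gu_j(\bl w))$ is invertible. Cramer's rule then shows that the $\phi_g$ are holomorphic near $\bl w$.

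Replacing $X$ by $XR_g^{-1}$, we need only consider the coefficient $\phi$ of the identity. For each $g\ne1$, choose an index $i(g)$ such that the linear form
\[
\ell_g(\bl w)=w_{i(g)}-v_g(\bl w),\qquad\text{where } v_g(\bl w)=(g^{-1}\bl w)_{i(g)},
\]
is not zero. For $\bl w\in\D^n$ with $\prod_{g\ne1}\ell_g(\bl w)\ne0$, put
\[
b_{\bl w}(\bl z)=\prod_{g\ne1}\frac{z_{i(g)}-v_g(\bl w)}{1-\overline{v_g(\bl w)}\,z_{i(g)}}.
\]
For an automorphism $\varphi$ of $\D$, the unitary $f\mapsto(\varphi')^{\lambda/2}f\circ\varphi$ intertwines $S$ and $M_\varphi$. Hence $b_{\bl w}$ has multiplier norm at most $\|S\|^{|G|-1}$. Also, $b_{\bl w}$ vanishes at $g^{-1}\bl w$ for all $g\ne1$. Evaluating \eqref{rep} at $\bl w$, with $f=b_{\bl w}K^{(\lambda)}(\cdot,\bl w)$, we get
\[
|\phi(\bl w)b_{\bl w}(\bl w)|\,K^{(\lambda)}(\bl w,\bl w)\le A\,K^{(\lambda)}(\bl w,\bl w)^{1/2}K^{(\mu)}(\bl w,\bl w)^{1/2},
\]
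where $A$ does not depend on $\bl w$. In terms of $\psi=\phi\prod_{g\ne1}\ell_g$, this reads
\begin{equation}\label{est}
|\psi(\bl w)|\le A\prod_{g\ne1}\big|1-\overline{v_g(\bl w)}\,w_{i(g)}\big|\ \prod_{i=1}^n(1-|w_i|^2)^{(\lambda-\mu)/2}.
\end{equation}
If $\mu\le\lambda$, then $\psi$ is bounded. It therefore extends holomorphically to $\D^n$, and \eqref{est} holds everywhere. If $\mu<\lambda$, the maximum principle gives $\psi=0$. So $X=0$ in this case.

Now suppose that $\mu=\lambda$ and that $G$ contains no diagonal reflection. Let $H$ be a hyperplane fixed pointwise by some $\tau\in G\setminus\{1\}$. Then $H=\{z_i=\zeta z_j\}$ for some $i\ne j$ and $|\zeta|=1$. The map $\tau$ sends $(z_i,z_j)$ to $(\zeta z_j,\bar\zeta z_i)$ and fixes the other coordinates. No other element of $G\setminus\{1\}$ fixes $H$ pointwise. We may therefore choose $i(\tau)=i$, and choose the other indices so that $\ell_g\not\equiv0$ on $H$ for $g\ne1,\tau$.

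On $H$ we have $v_\tau(\bl w)=w_i$, so \eqref{est} gives $|\psi(\bl w)|\le A'(1-|w_i|^2)$ there. Apply the maximum principle on the discs in $H\cap\D^n$ obtained by fixing all coordinates other than $w_i$ and $w_j$. It shows that $\psi=0$ on $H\cap\D^n$. Thus $\psi/\ell_\tau$ is holomorphic, and $\phi$ has no pole along $H$. The singularities of $\phi$ are now confined to a set of codimension at least two, so they are removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Suppose first that $G$ contains no diagonal reflection, and let $X$ be a module map on $\Al$. By Lemma \ref{poles}, $X$ does not lower the order of vanishing at $0$. In other words, $X$ is block lower triangular for the decomposition of $\Al$ into spaces of homogeneous polynomials. Its block diagonal part is
\[
X_0=\sum_g\phi_g(0)R_g.
\]
So $X\mapsto X_0$ is a homomorphism onto $\operatorname{span}\{R_g\}$ that fixes each $R_g$. If $X_0=0$, then $X$ strictly raises the order of vanishing. If $X^*$ is also a module map, then $X$ is block diagonal, and $X=X_0$. This proves \eqref{SW} for these groups.

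(b) We extend module maps between reducing sub-modules by zero. Let $X$ be an idempotent module map on $\PP_\varrho^{ii}\Al$. Then $X_0$ is an idempotent in $\PP_\varrho^{ii}\operatorname{span}\{R_g\}\PP_\varrho^{ii}=\C\PP_\varrho^{ii}$. Replacing $X$ by $\PP_\varrho^{ii}-X$ if necessary, we may assume that $X_0=0$. Then $Xf=X^kf$ vanishes to order at least $k$ for every $k$. Hence $X=0$.

Next let $X$ and $Y$ be module maps with dense range as in (b), with $X$ defined on the first of the two modules. The modules are non-zero, since the $R_g$ are linearly independent. So Lemma \ref{poles} gives $\lambda=\mu$. If $\varrho\ne\varrho'$, then $X_0=\PP_{\varrho'}X_0\PP_\varrho=0$. Thus $YX$ strictly raises the order of vanishing. Its range cannot approximate a function of least order in the first module, which is a contradiction.

(c) Let $I$ be the set of indices $i$ such that some diagonal reflection in $G$ changes $z_i$. The group $G$ permutes $I$. So $q=\prod_{i\in I}z_i$ satisfies $R_gq=\chi(g)q$ for a character $\chi$, and $\chi(g)\ne1$ for every diagonal reflection $g\in G$. A function in $\PP_\chi\Al$ consequently vanishes on $\{z_i=0\}$ for each $i\in I$. The operator $S$ is bounded below, and its range consists of the functions that vanish at $0$. Hence $M_q$ is an invertible module map from $\PP_{\rm triv}\Al$ onto $\PP_\chi\Al$. It is unitary when $\lambda=1$, and so \eqref{SW} fails in that case.

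(a) It remains to prove \eqref{SW} for $\lambda\ne1$ and arbitrary $G$. Put $m=|G|$. In each $G$-orbit of coordinate axes, choose a unit vector on one axis and use $G$-translates of it as unit vectors on the others. After this rotation of coordinates, $G$ lies in the group $W$ of all monomial matrices whose non-zero entries are $m$-th roots of unity.

Let $T=S^m$. For $0\le j<m$, the restriction of $T$ to $\m H_j=\overline{\operatorname{span}}\{e_{j+km}:k\ge0\}$ is an injective unilateral weighted shift, so it is irreducible. Its first weight $w_jw_{j+1}\cdots w_{j+m-1}$ is a unitary invariant. This weight is strictly monotone in $j$, because $\lambda\ne1$. Hence, as is well known (cf. \cite{SZ}), $W^*(T)=\bigoplus_jB(\m H_j)$. This algebra is properly infinite, and it is the commutant of the rotation through $2\pi/m$. Theorem \ref{tensor} now gives
\[
\m N(T)=\{R_g:g\in W\}'.
\]

The symmetric polynomials in $z_1^m,\ldots,z_n^m$ are $G$-invariant. So every $X$ in the $*$-commutant of $\Al$ lies in $\m N(T)'$, and has the form $X=\sum_{g\in W}a_gR_g$ with $a_g\in\C$. For $f\in\C[\bl z]^G$,
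\[
0=XM_f-M_fX=\sum_{g\in W}a_g\,(R_gf-f)\,R_g.
\]
The uniqueness in Lemma \ref{poles}, applied to the group $W$, gives $a_g(R_gf-f)=0$ for every $g$. The invariant polynomials separate the orbits of $G$. So for $g\in W\setminus G$ there is an $f\in\C[\bl z]^G$ with $R_gf\ne f$, and therefore $a_g=0$. This proves \eqref{SW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGS} S. Biswas, S. Datta, G. Ghosh and S. Shyam Roy, \emph{Reducing submodules of Hilbert modules and Chevalley--Shephard--Todd theorem}, Adv. Math. \textbf{403} (2022); arXiv:1811.06205.

\bibitem{BGMS} S. Biswas, G. Ghosh, G. Misra and S. Shyam Roy, \emph{Reducing sub-modules of the Bergman module $\Al$ under the action of the symmetric group}, arXiv:1707.02956.

\bibitem{BGNS} S. Biswas, G. Ghosh, E. K. Narayanan and S. Shyam Roy, \emph{Contractive Hilbert modules on quotient domains}, arXiv:2409.11101.

\bibitem{Ch} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

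\bibitem{DH} H. Dan and H. Huang, \emph{Multiplication operators defined by a class of polynomials on $L^2_a(\D^2)$}, arXiv:1404.5414.

\bibitem{GW} K. Guo and X. Wang, \emph{Reducing subspaces of tensor products of weighted shifts}, Sci. China Math. \textbf{59} (2016), 715--730.

\bibitem{He} I. N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem{HZ} H. Huang and D. Zheng, \emph{Multiplication operators on the Bergman space of bounded domains}, arXiv:1511.01678.

\bibitem{Kl} D. C. Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.

\bibitem{St} J. R. Stembridge, \emph{A characterization of supersymmetric polynomials}, J. Algebra \textbf{95} (1985), 439--444.

\bibitem{SZ} M. Stessin and K. Zhu, \emph{Reducing subspaces of weighted shift operators}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2631--2639.

\bibitem{W} N. R. Wallach, \emph{Invariant differential operators on a reductive Lie algebra and Weyl group representations}, J. Amer. Math. Soc. \textbf{6} (1993), 779--816.

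\end{thebibliography}
\end{document}
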